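# Partition Theorems for Chains of Finite Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show in ZFC that, for an arbitrary infinite set $A$, any finite coloring of the pairs $x\subset y$ of finite subsets of $A$ is constant on the pairs from some cofinal family. When $|A|$ is regular, the same is true for chains of any finite length, and for Borel colorings of infinite chains.

## 1. Introduction

Ramsey's Theorem can be read as a statement about a directed set: if the increasing $r$-tuples of natural numbers are colored with finitely many colors, then only one color occurs on some cofinal subset of $\omega$. For the linear order $\omega_1$ this fails even for pairs. But $\omega$ has another uncountable analogue, the set $[A]^{<\omega}$ of finite subsets of an infinite set $A$, ordered by inclusion.

A family $H\subseteq[A]^{<\omega}$ is *cofinal* if each finite subset of $A$ is included in a member of $H$. Whenever a cofinal family is split into finitely many parts, one of the parts is cofinal. We write $\subset$ for proper inclusion, and call a sequence $x_0\subset x_1\subset\cdots$, finite or infinite, a *chain*. Given a coloring of the chains of some fixed length, $H$ is *homogeneous* if all such chains from $H$ have the same color.

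Jech [3] asked whether every finite coloring of the chains of length two has a cofinal homogeneous set. For countable $A$ this follows by applying Ramsey's Theorem to a cofinal chain. Jech and Shelah [4] proved it for $|A|=\aleph_1$, and their Problem 1 asks for the case $|A|=\aleph_2$. Our first result answers Jech's question in full.

**Theorem 1.** *Let $A$ be any infinite set. Every coloring of the pairs $x\subset y$ in $[A]^{<\omega}$ with finitely many colors has a cofinal homogeneous set.*

For longer chains we use the notation of [4]. If $S\subseteq[A]^{<\omega}$ is cofinal, then
$$S\to(\text{cofinal subset})^r_k$$
means that each coloring of the chains of length $r$ in $S$ with $k$ colors has a cofinal homogeneous set $H\subseteq S$. The following two results appear in [4].

**Theorem 2** (Galvin for $r=2$; Jech and Shelah for all $r$). *Under Martin's Axiom, if $|A|<2^{\aleph_0}$, then $S\to(\text{cofinal subset})^r_k$ for all cofinal $S\subseteq[A]^{<\omega}$ and all finite $r,k$.*

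**Theorem 3** (Laver). *If $|A|^{\aleph_0}=|A|$, then $S\to(\text{cofinal subset})^2_2$ fails for some cofinal $S\subseteq[A]^{<\omega}$.*

Matet [8] later characterized the covering number of the meager ideal by a partition property of this kind; see also [9]. As far as we know, pairs on $\aleph_1$ have remained the only uncountable case proved in ZFC. Problem 2 of [4] asks for triples on $\aleph_1$, and Problem 4 asks for all exponents on all infinite sets.

**Theorem 4.** *If $\kappa$ is an infinite regular cardinal, then*
$$[\kappa]^{<\omega}\to(\text{cofinal subset})^r_k\qquad\text{for all finite } r,k.$$

We prove a stronger statement. Give $[\kappa]^{<\omega}$ the discrete topology, and regard the infinite chains as a closed subspace of the product $([\kappa]^{<\omega})^\omega$.

**Theorem 4′.** *If $\kappa$ is an infinite regular cardinal, then every partition of the infinite chains in $[\kappa]^{<\omega}$ into finitely many Borel sets has a cofinal homogeneous set.*

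Theorem 4 follows by coloring an infinite chain according to its first $r$ terms, since a finite chain in a cofinal set extends to an infinite one in that set. For $\kappa=\omega$, Theorem 4′ is the theorem of Galvin and Prikry [2], applied to a cofinal chain. It is false for arbitrary partitions, by the example of Erdős and Rado [1].

Thus Problems 1 and 2 of [4] have positive answers, and so does Problem 4 whenever $r=2$ or $|A|$ is regular. We do not settle the remaining case, where $r\ge3$ and $|A|$ is singular.

From [4] we borrow the notion of density in Definition 2.1 (called goodness there), Lemma 2.2, and the idea of carrying along an auxiliary cofinal family of sets that can still be extended correctly. The construction in [4] applies Ramsey's Theorem at each step, which requires countable approximations. We instead add one set at a time. Singular cardinals are handled by a coherent system of projections (Lemma 2.4). Longer chains are handled by an ultrafilter that lives in a generic extension, although the homogeneous set is built in the ground model.

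## 2. Proof of Theorem 1

We may assume that $A$ is an uncountable cardinal $\kappa$. Let $X=[\kappa]^{<\omega}$, and extend the given coloring arbitrarily to a function $F:X\times X\to\{1,\dots,k\}$.

**Definition 2.1.** Let $\theta$ be a regular uncountable cardinal. A *$\theta$-node* is a pair $(a,\alpha)$ with $\alpha<\theta$ and $a\in[\alpha]^{<\omega}$. Nodes are ordered by
$$(a,\alpha)\le(b,\beta)\quad\text{if}\quad \alpha\le\beta\ \text{ and }\ b\cap\alpha=a .$$
For a node $p=(a,\alpha)$ let $[p]=\{y\in[\theta]^{<\omega}:y\cap\alpha=a\}$. A set $Y\subseteq[\theta]^{<\omega}$ is *dense above $p$* if $Y$ meets $[p']$ for every $\theta$-node $p'\ge p$.

If $p\le p'$ then $[p']\subseteq[p]$. Density is preserved when $Y$ is enlarged or $p$ is increased.

**Lemma 2.2.** *If $Y_1\cup\dots\cup Y_m$ is dense above $p$, then some $Y_t$ is dense above some $p'\ge p$.*

*Proof.* Otherwise we can successively choose $p\le p_1\le\dots\le p_m$ with $Y_t\cap[p_t]=\emptyset$. Then the union misses $[p_m]$. ∎

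We cut $\kappa$ into intervals. If $\kappa$ is regular, let $\nu=1$, $\lambda_0=0$ and $\lambda_1=\kappa$. If $\kappa$ is singular, let $\nu=\operatorname{cf}\kappa$, and choose a continuous increasing sequence of cardinals $\langle\lambda_i:i\le\nu\rangle$ with $\lambda_0=0$, $\lambda_\nu=\kappa$, and every $\lambda_{i+1}$ regular and greater than $\nu$. In both cases $\lambda_{i+1}$ is regular and exceeds $\lambda_i+\nu+\aleph_0$. Put $X_i=[\lambda_i]^{<\omega}$.

**Definition 2.3.** Let $i\le j\le\nu$. A *projection from $j$ to $i$* is a map $\Phi:\mathcal P(X_j)\to\mathcal P(X_i)$ such that

- (P1) $\Phi(Y\cup Z)=\Phi(Y)\cup\Phi(Z)$;
- (P2) $\Phi(X_j)=X_i$;
- (P3) $\Phi(Y)\subseteq\{y\cap\lambda_i:y\in Y\}$.

We write $\Phi\le\Psi$ if $\Phi(Y)\subseteq\Psi(Y)$ for all $Y$.

Projections are monotone, and a composition of projections is a projection. The pointwise intersection of a nonempty family of projections that is linearly ordered by $\le$ is also a projection. For (P1), note that if $a\notin\Phi(Y)$ and $a\notin\Psi(Z)$, then the smaller of $\Phi,\Psi$ omits $a$ from its value at $Y\cup Z$.

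For $i<\nu$, $a\in X_i$ and $Y\subseteq X_{i+1}$, let $a\in\Phi_{i,i+1}(Y)$ mean:

> for every finite $e\subseteq\lambda_{i+1}\setminus\lambda_i$ there is a $\lambda_{i+1}$-node $(c,\gamma)\ge(a,\lambda_i)$ such that $e\subseteq c$ and $Y$ is dense above $(c,\gamma)$.

This defines a projection. Monotonicity, (P2) and (P3) are immediate. If $e$ witnesses $a\notin\Phi_{i,i+1}(Y)$ and $e'$ witnesses $a\notin\Phi_{i,i+1}(Z)$, then by Lemma 2.2, $e\cup e'$ witnesses $a\notin\Phi_{i,i+1}(Y\cup Z)$.

**Lemma 2.4.** *The maps $\Phi_{i,i+1}$ extend to a system of projections $\Phi_{i,j}$ from $j$ to $i$, for $i\le j\le\nu$, such that $\Phi_{i,i}$ is the identity and*
$$\Phi_{i,l}=\Phi_{i,j}\circ\Phi_{j,l}\qquad(i\le j\le l\le\nu).$$

*Proof.* We define the $\Phi_{i,l}$ by recursion on $l$. For $l=j+1$ and $i<j$, let $\Phi_{i,l}=\Phi_{i,j}\circ\Phi_{j,j+1}$.

For limit $l$ we use a minimality argument, in the manner of the Ellis–Numakura lemma. Consider families $\langle\Psi_i:i<l\rangle$ in which $\Psi_i$ is a projection from $l$ to $i$. Call such a family *admissible* if
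$$\Phi_{i,j}\circ\Psi_j\le\Psi_i\qquad(i<j<l).$$
By (P3), the maps $Y\mapsto\{y\cap\lambda_i:y\in Y\}$ form an admissible family. Order the admissible families coordinatewise. By monotonicity of the $\Phi_{i,j}$, the intersection of a linearly ordered set of admissible families is admissible. So Zorn's Lemma gives a minimal admissible family $\langle\Psi_i\rangle$.

For $i<j<m<l$ we have
$$\Phi_{i,m}\circ\Psi_m=\Phi_{i,j}\circ\Phi_{j,m}\circ\Psi_m\le\Phi_{i,j}\circ\Psi_j .$$
Thus the projections $\Phi_{i,m}\circ\Psi_m$, for $i<m<l$, decrease as $m$ grows. Their intersection $\Psi'_i$ is a projection, and $\Psi_i'\le\Psi_i$. If $i<j<m<l$, then
$$\Phi_{i,j}\circ\Psi'_j\le\Phi_{i,j}\circ\Phi_{j,m}\circ\Psi_m=\Phi_{i,m}\circ\Psi_m .$$
Intersecting over $m$ shows that $\langle\Psi'_i\rangle$ is admissible. By minimality,
$$\Psi_i=\Psi'_i\le\Phi_{i,j}\circ\Psi_j\le\Psi_i\qquad(i<j<l),$$
and we let $\Phi_{i,l}=\Psi_i$. ∎

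For $Y\subseteq X$ write $Y^i=\Phi_{i,\nu}(Y)$. Then $Y^\nu=Y$ and $Y^i=\Phi_{i,j}(Y^j)$. So (P3) gives:
$$\text{if } i\le j\le\nu \text{ and } a\in Y^i,\text{ then } b\cap\lambda_i=a \text{ for some } b\in Y^j. \tag{$*$}$$

**Definition 2.5.** Let $i\le\nu$. Suppose we are given a set $M\subseteq\lambda_i$ of *markers* and, for each $\mu\in M$, a set $x_\mu\in X$ and a color $t_\mu$. The set $x_\mu$ need not be included in $\lambda_i$. For $a\in X_i$ put
$$C(a)=\{y\in X: F(x_\mu,y)=t_\mu\text{ for all }\mu\in a\cap M\}.$$
These data form an *approximation of height $i$* if

- (A1) for each $\mu\in M$, $\mu$ is the largest element of $x_\mu\cap M$, and $x_\mu\in C(x_\mu\cap\mu)$;
- (A2) every nonempty member of $X_i$ is included in some $x_\mu$;
- (A3) the set $G_i=\{a\in X_i:a\in C(a)^i\}$ is cofinal in $X_i$.

An approximation of greater height *extends* this one if it has the same markers below $\lambda_i$, with the same $x_\mu$ and $t_\mu$. Passing to an extension does not change $C(a)$ for $a\in X_i$.

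It is enough to find an approximation of height $\nu$. Suppose that $x_{\mu'}\subset x_\mu$ in such an approximation. Then $\mu'\in x_\mu\cap M$ and $\mu'\ne\mu$, so (A1) gives $\mu'<\mu$ and $F(x_{\mu'},x_\mu)=t_{\mu'}$. Hence each of the $k$ sets $\{x_\mu:t_\mu=t\}$ is homogeneous. By (A2), one of them is cofinal.

**Lemma 2.6.** *Let $i<\nu$, and let $R\subseteq\kappa$ with $|R|<\lambda_{i+1}$. Every approximation of height $i$ extends to one of height $i+1$ with no new marker in $R$.*

Granting this lemma, we construct approximations of all heights $i\le\nu$, each extending the earlier ones. At height $0$ take $M=\emptyset$; then (A3) holds by (P2).

Suppose that height $i<\nu$ has been reached. For each $a\in G_i$ and each limit $l$ with $i<l\le\nu$, use $(*)$ to choose
$$b(i,a,l)\in C(a)^l\quad\text{with}\quad b(i,a,l)\cap\lambda_i=a .$$
Let $R$ be the union of all the sets $b(i',a,l)$ chosen at heights $i'\le i$. Then $|R|\le\lambda_i+\nu+\aleph_0<\lambda_{i+1}$, and we apply Lemma 2.6 with this $R$.

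At a limit $l\le\nu$ take the union of the earlier approximations. Conditions (A1) and (A2) are inherited. If $i<l$, $a\in G_i$ and $b=b(i,a,l)$, then $b$ contains no marker $\ge\lambda_i$. Therefore $C(b)=C(a)$, and $b\in C(b)^l$. These sets $b$ are cofinal in $X_l$, so (A3) holds. It remains to prove the lemma.

*Proof of Lemma 2.6.* Let $\theta=\lambda_{i+1}$; all nodes below are $\theta$-nodes. Enlarge $R$ so that it includes $x_\mu$ for every old marker $\mu$. Enumerate $X_{i+1}$ as $\{e_\xi:\xi<\theta\}$.

We construct a continuous increasing sequence $\langle\delta_\xi:\xi<\theta\rangle$ in $[\lambda_i,\theta)$. There will be one new marker $\mu_\xi$ in each interval $[\delta_\xi,\delta_{\xi+1})$, and no other new markers. Thus $C(a)$ is known for $a\subseteq\delta_\xi$ at step $\xi$. We maintain that
$$E_\xi=\{a\in[\delta_\xi]^{<\omega}: C(a)^{i+1}\text{ is dense above }(a,\delta_\xi)\}$$
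is cofinal in $[\delta_\xi]^{<\omega}$.

*The first step.* If $a\in G_i$, then $a\in\Phi_{i,i+1}(C(a)^{i+1})$. So for each finite $e\subseteq\theta\setminus\lambda_i$ we can choose a node $(c_{a,e},\gamma_{a,e})\ge(a,\lambda_i)$, with $e\subseteq c_{a,e}$, above which $C(a)^{i+1}$ is dense. As $\theta$ is regular and uncountable, there is $\delta_0\in[\lambda_i,\theta)$ such that $R\cap\theta\subseteq\delta_0$, and $\gamma_{a,e}\le\delta_0$ whenever $a\in G_i$ and $e\subseteq\delta_0$. The corresponding sets $c_{a,e}$ are cofinal in $[\delta_0]^{<\omega}$. They belong to $E_0$, because $C(c_{a,e})=C(a)$.

*Limit steps.* Let $\delta_\xi=\sup_{\eta<\xi}\delta_\eta$. Then $E_\xi\supseteq\bigcup_{\eta<\xi}E_\eta$, so $E_\xi$ is cofinal.

*The step from $\xi$ to $\xi+1$.* First, for every $a\in E_\xi$ choose
$$d_\xi(a)\in C(a)^{i+1}\quad\text{with}\quad d_\xi(a)\cap\delta_\xi=a .$$
Take $\mu=\mu_\xi\in[\delta_\xi,\theta)$ so large that $d_\xi(a)\subseteq\mu$ for all $a\in E_\xi$.

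Next we define $x_\mu$. Pick $a_0\in E_\xi$ with $e_\xi\cap\delta_\xi\subseteq a_0$. By density there is $b\in C(a_0)^{i+1}$ with $b\cap\delta_\xi=a_0$ and $e_\xi\cup\{\mu\}\subseteq b$. By $(*)$ there is $x_\mu\in C(a_0)$ with $x_\mu\cap\theta=b$. No marker lies in $[\delta_\xi,\mu)$, so $x_\mu\in C(x_\mu\cap\mu)$.

Finally we define $\delta_{\xi+1}$ and $t_\mu$. Let $Y_t=\{y\in X:F(x_\mu,y)=t\}$. By (P1), for $a\in E_\xi$,
$$C(a)^{i+1}=\bigcup_{t=1}^k\,(C(a)\cap Y_t)^{i+1}.$$
For $a\in E_\xi$ and finite $e\subseteq\theta\setminus\delta_\xi$, apply Lemma 2.2 above a node $(a\cup e,\beta)\ge(a,\delta_\xi)$. We get a color $t_{a,e}$ and a node $(c'_{a,e},\gamma'_{a,e})\ge(a,\delta_\xi)$, with $e\subseteq c'_{a,e}$, above which $(C(a)\cap Y_{t_{a,e}})^{i+1}$ is dense.

Choose $\delta_{\xi+1}<\theta$ such that $b\subseteq\delta_{\xi+1}$, and $\gamma'_{a,e}\le\delta_{\xi+1}$ whenever $a\in E_\xi$ and $e\subseteq\delta_{\xi+1}$. The corresponding sets $c'_{a,e}$ are cofinal in $[\delta_{\xi+1}]^{<\omega}$. Hence for some color $t$, those with $t_{a,e}=t$ are already cofinal. Let $t_\mu=t$. The markers in such a set $c'_{a,e}$ are the markers in $a$ and possibly $\mu$. So $C(c'_{a,e})\supseteq C(a)\cap Y_t$, and $c'_{a,e}\in E_{\xi+1}$. Thus $E_{\xi+1}$ is cofinal.

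This completes the construction. The new markers lie in $[\delta_0,\theta)$, so they avoid $R$. In particular (A1) remains true for the old markers. It holds for $\mu_\xi$ by the choice of $x_{\mu_\xi}$ and because $x_{\mu_\xi}\cap\theta\subseteq\delta_{\xi+1}$. Condition (A2) holds because $e_\xi\subseteq x_{\mu_\xi}$. For (A3), note that $d_\xi(a)$ contains the same markers as $a$, so $d_\xi(a)\in C(d_\xi(a))^{i+1}$. These sets, for $\xi<\theta$ and $a\in E_\xi$, are cofinal in $X_{i+1}$. ∎

**Remark 2.7.** To construct the approximations we needed only that $F(x,\cdot)$ has finite range for each $x$. Given a finite coloring of the chains of length $r$, let $F(x,y)$ list the colors of all those chains that end in $x\subset y$. It follows that for every infinite $A$ there is a cofinal set on which the color of a chain does not depend on its last term.

## 3. Proof of Theorem 4′

Fix a regular uncountable cardinal $\kappa$, let $X=[\kappa]^{<\omega}$, and let $F$ be a Borel function from the infinite chains in $X$ to $\{1,\dots,k\}$. Nodes are now $\kappa$-nodes. An ultrafilter on $[\delta]^{<\omega}$ is *fine* if it contains $\{a:\gamma\in a\}$ for every $\gamma<\delta$.

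As in Galvin's proof of Theorem 2, we predict colors with a fine ultrafilter. The first lemma is a version of the known dichotomy for ultrafilter trees, which for ultrafilters on $\omega$ goes back to Louveau [6]. We derive it from Martin's theorem [7], in the form given in [5, Theorem 20.5]: a game on a nonempty pruned tree over an arbitrary set is determined if its payoff set is Borel.

**Lemma 3.1.** *Let $U$ be a fine ultrafilter on $X$. There are a color $t$ and sets $Y_x\in U$, for $x\in X$, such that $F(\langle x_n\rangle)=t$ for every infinite chain satisfying*
$$x_0\in Y_\emptyset\qquad\text{and}\qquad x_{n+1}\in Y_{x_n}\quad(n<\omega).$$

*Proof.* A *$U$-tree* is a family $\langle Z_s:s\in X^{<\omega}\rangle$ of members of $U$. Its *branches* are the sequences $\langle x_n\rangle$ with $x_n\in Z_{\langle x_0,\dots,x_{n-1}\rangle}$ for all $n$.

Let $B\subseteq X^\omega$ be Borel. Consider the game in which, in round $n$, player I plays a set in $U$ and player II picks an element $x_n$ of it. Player I wins if $\langle x_n\rangle\in B$. A winning strategy for I gives a $U$-tree whose branches all lie in $B$. Suppose instead that II has a winning strategy. At any position consistent with it, the set of its replies to the possible next moves of I belongs to $U$, since otherwise I could play the complement of that set. Recursively choosing, for each reply, one move of I that produces it, we obtain a $U$-tree with no branch in $B$.

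Apply this to the $k$ color classes. Suppose that each class were avoided by some $U$-tree. Since $U$ is fine, there is also a $U$-tree whose branches are all chains. A branch of the termwise intersection of these $k+1$ trees would be a chain with no color. Hence all branches of some $U$-tree $\langle Z_s\rangle$ are chains of one color $t$. Let $Y_x$ be the intersection of the $Z_s$ over the finitely many chains $s$ of subsets of $x$, including the empty sequence. ∎

We would like a cofinal set $H\subseteq Y_\emptyset$ in which $x\subset y$ implies $y\in Y_x$. For this the ultrafilter has to be chosen with care. The next lemma is a variant of Sikorski's extension theorem.

**Lemma 3.2.** *One can assign to each node $p$ a proper filter $\mathcal F_p$ on $X$ so that*

- (a) $[p]\in\mathcal F_p$;
- (b) *if $p\le p'$, then $\mathcal F_p\subseteq\mathcal F_{p'}$;*
- (c) *for every $p$ and every $Y\subseteq X$ there is $p'\ge p$ such that $Y\in\mathcal F_{p'}$ or $X\setminus Y\in\mathcal F_{p'}$.*

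*Proof.* The principal filters generated by the sets $[p]$ satisfy (a) and (b). By Zorn's Lemma, take a system of proper filters that is maximal with these two properties. Suppose that $X\setminus Y\notin\mathcal F_{p'}$ for all $p'\ge p$. Adjoining $Y$ to $\mathcal F_{p'}$ for all $p'\ge p$ leaves the filters proper and preserves (a) and (b). By maximality, $Y\in\mathcal F_p$. ∎

**Definition 3.3.** For $\delta\le\delta'$ and $S\subseteq[\delta]^{<\omega}$, the *lift* of $S$ to $\delta'$ is $\{b\in[\delta']^{<\omega}:b\cap\delta\in S\}$. A *condition* is a pair $(\delta,D)$, where $\delta<\kappa$ and $D$ is a fine ultrafilter on $[\delta]^{<\omega}$. A condition $(\delta',D')$ is *stronger* than $(\delta,D)$ if $\delta\le\delta'$ and $D'$ contains the lift of every member of $D$. Let $Q$ be this notion of forcing.

Any condition $(\delta,D)$ can be strengthened so as to have any prescribed first coordinate $\delta'\in[\delta,\kappa)$. Indeed, the lifts of the members of $D$, together with the sets $\{b:\gamma\in b\}$ for $\gamma<\delta'$, have the finite intersection property.

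**Lemma 3.4.** *Let $\tau<\kappa$ be a limit ordinal, let $(\delta_\xi,D_\xi)$, $\xi<\tau$, be successively stronger conditions, and let $\delta=\sup_\xi\delta_\xi$. There is a condition $(\delta,D)$, stronger than all of them, such that*
$$\bigcup_{\xi<\tau}S_\xi\in D\qquad\text{whenever } S_\xi\in D_\xi\text{ for all }\xi<\tau .$$

*Proof.* Let $W$ be an ultrafilter on $\tau$ containing all the intervals $[\eta,\tau)$, $\eta<\tau$. For $S\subseteq[\delta]^{<\omega}$ put
$$S\in D\quad\text{if and only if}\quad\{\xi<\tau:S\cap[\delta_\xi]^{<\omega}\in D_\xi\}\in W .$$
Then $D$ is an ultrafilter with the displayed property. Let $S'$ be the lift to $\delta$ of some $S\in D_\eta$. For $\xi\ge\eta$, the set $S'\cap[\delta_\xi]^{<\omega}$ is the lift of $S$ to $\delta_\xi$, so it belongs to $D_\xi$. Thus $D$ contains all such lifts, and in particular it is fine. ∎

So $Q$ is $<\kappa$-closed. Let $\Gamma$ be $Q$-generic. The space $X^\omega$ is the same in $V[\Gamma]$ as in $V$, and $F$ is still Borel there. Apply Lemma 3.2 **in $V[\Gamma]$**, so that (c) holds for new subsets of $X$ as well, and fix a name $\dot{\mathcal F}$ for the resulting system. In $V[\Gamma]$ define
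$$U=\{Y\subseteq X:\text{ there are }(\delta,D)\in\Gamma\text{ and }S\in D\text{ with }Y\in\mathcal F_{(a,\delta)}\text{ for all }a\in S\}.$$
By (b), a witness $(\delta,D),S$ can be replaced by any stronger condition in $\Gamma$ together with the lift of $S$. It follows that $U$ is a proper filter.

In $V$, say that a condition $q=(\delta,D)$ *secures* a name $\dot Y$ for a subset of $X$ if
$$\{a\in[\delta]^{<\omega}: q\Vdash\dot Y\in\dot{\mathcal F}_{(a,\delta)}\}\in D .$$
In that case $q\Vdash\dot Y\in\dot U$, and by (b) every stronger condition secures $\dot Y$. Conversely, if $q\Vdash\dot Y\in\dot U$, then some stronger condition secures $\dot Y$. To see this, strengthen $q$ to decide a witness $(\delta',D'),S$, which is a ground model object. Then strengthen it further to be stronger than $(\delta',D')$, and use the lift of $S$.

**Lemma 3.5.** *$Q$ forces that $\dot U$ is a fine ultrafilter on $X$.*

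*Proof.* For $\gamma<\kappa$ there is $(\delta,D)\in\Gamma$ with $\gamma<\delta$. By (a), the set $\{a\in[\delta]^{<\omega}:\gamma\in a\}$ witnesses that $\{y\in X:\gamma\in y\}\in U$.

Now let $\dot Y_0$ name a subset of $X$, let $\dot Y_1$ name its complement, and let $q_0$ be a condition. We find a stronger condition that secures $\dot Y_0$ or $\dot Y_1$. Choose successively stronger conditions $q_n=(\delta_n,D_n)$ with the following property: for every $b\in[\delta_n]^{<\omega}$ there are a node $(c_{n,b},\gamma_{n,b})\ge(b,\delta_n)$ and $\varepsilon_{n,b}\in\{0,1\}$ such that
$$\gamma_{n,b}\le\delta_{n+1}\qquad\text{and}\qquad q_{n+1}\Vdash\dot Y_{\varepsilon_{n,b}}\in\dot{\mathcal F}_{(c_{n,b},\gamma_{n,b})}.$$
To get $q_{n+1}$ from $q_n$, treat the fewer than $\kappa$ sets $b$ one after another, using (c) and the closure of $Q$, and then increase the first coordinate.

Let $\delta=\sup_n\delta_n$, and let $T_\varepsilon=\{c_{n,b}:\varepsilon_{n,b}=\varepsilon\}$ for $\varepsilon=0,1$. The lifts to $\delta$ of the members of the $D_n$ form a filter base. Each of these lifts meets $T_0\cup T_1$, because $c_{n,b}\cap\delta_n=b$. So there is an ultrafilter $D$ on $[\delta]^{<\omega}$ containing all the lifts and one of the sets $T_\varepsilon$. Then $(\delta,D)$ is a condition stronger than every $q_n$, and by (b) it secures $\dot Y_\varepsilon$. ∎

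By Lemmas 3.5 and 3.1, there are a condition $q_0$, a color $t$ and names $\dot Y_x$, for $x\in X$, such that $q_0$ forces the conclusion of Lemma 3.1 for $\dot U$, $t$ and the $\dot Y_x$. We may assume that $q_0$ secures $\dot Y_\emptyset$.

The rest of the proof takes place in $V$. Enumerate $X$ as $\{e_\xi:\xi<\kappa\}$. We construct successively stronger conditions $q_\xi=(\delta_\xi,D_\xi)$ and sets $x_\xi\in X$, for $\xi<\kappa$. Writing $K_\xi=\{\emptyset\}\cup\{x_\eta:\eta<\xi\}$, we require:

1. $e_\xi\cup\{\delta_\xi\}\subseteq x_\xi\subseteq\delta_{\xi+1}$;
2. $q_{\xi+1}\Vdash x_\xi\in\dot Y_x$ for every $x\in K_\xi$ with $x\subseteq x_\xi$;
3. $D_\xi$ contains the set
$$G_\xi=\{a\in[\delta_\xi]^{<\omega}:\ q_\xi\Vdash\dot Y_x\in\dot{\mathcal F}_{(a,\delta_\xi)}\text{ for every }x\in K_\xi\text{ with }x\subseteq a\}.$$

Requirement (3) holds for $\xi=0$ because $q_0$ secures $\dot Y_\emptyset$.

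*The step from $\xi$ to $\xi+1$.* Since $D_\xi$ is fine, there is $a\in G_\xi$ with $e_\xi\cap\delta_\xi\subseteq a$. Take a node
$$p=(a\cup e_\xi\cup\{\delta_\xi\},\beta)\ge(a,\delta_\xi).$$
The condition $q_\xi$ forces that the proper filter $\dot{\mathcal F}_p$ contains $[p]$ and the finitely many $\dot Y_x$ with $x\in K_\xi$, $x\subseteq a$. Hence there are $x_\xi\in[p]$ and a stronger condition $q$ that forces $x_\xi$ into all these $\dot Y_x$. Every member of $K_\xi$ is a subset of $\delta_\xi$, and $x_\xi\cap\delta_\xi=a$. So this takes care of every $x\in K_\xi$ with $x\subseteq x_\xi$.

Let $q_{\xi+1}$ be a condition stronger than $q$ that secures $\dot Y_{x_\xi}$ and has $x_\xi\subseteq\delta_{\xi+1}$. Then (1) and (2) hold. For $D_{\xi+1}$-almost all $b$ we have both
$$b\cap\delta_\xi\in G_\xi\qquad\text{and}\qquad q_{\xi+1}\Vdash\dot Y_{x_\xi}\in\dot{\mathcal F}_{(b,\delta_{\xi+1})}.$$
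Any $x\in K_\xi$ included in $b$ is included in $b\cap\delta_\xi$. So by (b), every such $b$ is in $G_{\xi+1}$. This gives (3).

*Limit steps.* For limit $\xi$, let $q_\xi$ be the condition given by Lemma 3.4. Suppose that $\eta<\xi$ and $a\in G_\eta$. If $\eta\le\zeta<\xi$, then $x_\zeta\not\subseteq a$, since $\delta_\zeta\in x_\zeta$ and $a\subseteq\delta_\eta$. Also $(a,\delta_\eta)\le(a,\delta_\xi)$. Hence $a\in G_\xi$. Thus $G_\xi\supseteq\bigcup_{\eta<\xi}G_\eta$, and this union belongs to $D_\xi$.

Let $H=\{x_\xi:\xi<\kappa\}$. By (1), $H$ is cofinal. Let $x_{\xi_0}\subset x_{\xi_1}\subset\cdots$ be an infinite chain in $H$. By (1) the indices $\xi_n$ increase, and since $\kappa$ is regular and uncountable, some $\xi<\kappa$ lies above all of them. By (2), $q_\xi$ forces
$$x_{\xi_0}\in\dot Y_\emptyset\qquad\text{and}\qquad x_{\xi_{n+1}}\in\dot Y_{x_{\xi_n}}\quad(n<\omega).$$
Therefore $q_\xi$ forces $F(\langle x_{\xi_n}\rangle)=t$. Both $F$ and the chain belong to $V$, so this equation is true in $V$. Hence $H$ is homogeneous. ∎

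## 4. Open problems

For singular $\kappa$ the forcing of Section 3 is not $<\kappa$-closed. Remark 2.7 reduces the exponent by one, but only on a cofinal subset, to which Theorem 1 does not apply. The following questions are left open.

1. Is $[\aleph_\omega]^{<\omega}\to(\text{cofinal subset})^3_2$ provable in ZFC?
2. Does Theorem 4 hold for every singular cardinal? This is what remains of Problem 4 of [4].
3. Does Theorem 4′ hold for every singular cardinal?
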